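\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\Y{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Splitting a graph after deleting $(\log\log n)^{1+o(1)}$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the largest integer such that every graph on $n$ vertices has two disjoint vertex sets of the same cardinality, at least $f(n)$, that induce equally many edges. Caro and Yuster showed that $n/2-f(n)=\Omega(\log\log n)$, and Bollob\'as, Kittipassorn, Narayanan and Scott showed that $n/2-f(n)=o(n)$. We prove that $n/2-f(n)\le \log\log n\,(\log\log\log n)^{O(1)}$. Hence $n/2-f(n)=(\log\log n)^{1+o(1)}$.
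\end{abstract}

\maketitle

\section{Introduction}
How many vertices must be deleted from a graph before the rest can be cut into two halves that induce the same number of edges? For a graph $G$, write $f(G)$ for the maximum of $|A|$ over all pairs of disjoint vertex sets $A,A'$ with $|A|=|A'|$ and $e(A)=e(A')$. Write $f(n)$ for the least value of $f(G)$ among graphs of order $n$. Caro and Yuster~\cite{CY} introduced this function and proved that
\begin{equation}\label{eq:CY}
\Omega(\sqrt n)\le f(n)\le n/2-\Omega(\log\log n).
\end{equation}
Their upper bound comes from a disjoint union of odd cliques whose orders grow doubly exponentially.

The first results near $n/2$ concerned special graphs. Ben-Eliezer and Krivelevich~\cite{BK} showed that a random graph has $f(G)=\lfloor n/2\rfloor$ with high probability. Caro and Yuster obtained $f(G)\ge n/2-o(n)$ for graphs with at most $n^{2-\alpha}$ edges, where $\alpha>0$ is fixed, and Axenovich, Martin and Ueckerdt~\cite{AMU} extended this to $o(n^2/\log^2 n)$ edges. The latter authors also showed that every graph can be halved, after deleting $O(\log n)$ vertices, so that the two edge counts differ by $O(\log^2n)$.

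Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BKNS} proved that $f(n)=n/2-o(n)$, and remarked that their argument should give an error term of $n/(\log\log n)^c$. They asked for the asymptotic behaviour of $n/2-f(n)$. They suspected that it is $n^{o(1)}$, and raised the possibility that it is $\Theta(\log n)$. We show that the construction of Caro and Yuster is optimal up to a factor of lower order.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph $G$ of sufficiently large order $n$ satisfies $f(G)\ge n/2-\log\log n\,(\log\log\log n)^C$. Consequently,
\[n/2-f(n)=(\log\log n)^{1+o(1)}.\]
\end{theorem}

The proof allows $C=213$. We have not tried to optimise this value, and we do not determine $n/2-f(n)$ up to a constant factor.

Two of our starting points come from earlier work. The partition of the vertex set into small pieces with balanced degree sums is used in~\cite{AMU}. The use of random deletions to create degree differences, which then absorb an error, is the main idea of~\cite{BKNS}.

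Section~\ref{sec:pre} contains notation and some elementary facts. We describe the plan of the proof in Section~\ref{sec:over} and carry it out in Section~\ref{sec:proof}. Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Logarithms are to base $2$, the number $n$ is large, and we ignore rounding where it is immaterial. Throughout,
\[K=\log\log n,\quad L=\log K,\quad k=KL^{50},\quad r=kL^{120},\quad B=2^{kL^2},\quad P=2^{rL^2}.\]
Each term of the sequence $r,\ \log n,\ B,\ P,\ n$ exceeds any fixed power of the previous one, and $rL^{O(1)}\le K^2$.

Let $V$ be a finite set. We write $\one$ for the constant function $1$ on $V$, and $1_v$ for the indicator of an element $v$. A \emph{signed set} is a vector $x\in\{0,\pm1\}^V$. Its support is denoted by $[x]$, and the words `size' and `disjoint' refer to supports. We obtain $x|_F$ from $x$ by making all coordinates outside $F$ zero. A \emph{signed sum} is a linear combination with coefficients in $\{0,\pm1\}$. If $c$ is a map from $V$ to an abelian group and $y\in\Z^V$, we put $c(y)=\sum_v y_vc(v)$, and say that $y$ \emph{balances} $c$ if $c(y)=0$.

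Now let $V$ be the vertex set of a graph. We write $a_w$ for the indicator of the neighbourhood of $w$, and put $a_X=\sum_{w\in X}a_w$. Thus $a_X(v)$ counts the neighbours of $v$ in $X$, and $d=a_V$ is the degree function. A \emph{splitting} of $X$ is a signed set with support $X$ that balances $\one$ and $a_X$. If $A$ and $A'$ are the two sign classes of a signed set $x$ with support $X$, then $a_X(x)=2e(A)-2e(A')$. So a splitting of $X$ shows that $f(G)\ge|X|/2$.

\subsection{Preliminary observations}
Given a map $c$, a set $I\subset V$ is \emph{dissociated} if no nonzero signed set supported on $I$ balances $c$. We use the same word for the family of values $c(v)$, $v\in I$. The \emph{width} of $c$ is the largest size of a dissociated set. The following facts are standard; see~\cite{TV}.

\begin{proposition}\label{prop:width}
Let $c$ be a map from $V$ to an abelian group.
\begin{enumerate}[(i)]
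\item If $I$ is dissociated and $I\cup\{v\}$ is not, then $c(v)$ is a signed sum of the $c(u)$, $u\in I$.
\item If $c$ has width less than $T$, then all but fewer than $T$ elements of $V$ can be covered by disjoint signed sets of size at most $T$ that balance $c$.
\item If $c$ has $t$ integer coordinates, bounded in absolute value by $N_1,\dots,N_t$, and $2^T>\prod_i(2TN_i+1)$, then $c$ has width less than $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is immediate, and (ii) follows by removing signed sets greedily. For (iii), two subsets of any $T$ elements have the same sum, and we take their difference.
\end{proof}

\begin{proposition}\label{prop:smith}
Let $M$ be a nonsingular integer matrix of order $t$, and let $1\le\kappa<t$. There are a positive integer $\sigma=\sigma(M,\kappa)\le|\det M|^{1/\kappa}$ and a rational subspace $S^*\subset\R^t$ of codimension $\kappa$ such that $\sigma\ell\in M^\top\Z^t$ for every integer vector $\ell\in S^*$.
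\end{proposition}
\begin{proof}
By the Smith normal form, there are a basis $b_1,\dots,b_t$ of $\Z^t$ and positive integers $s_1\mid\dots\mid s_t$ such that the $s_ib_i$ form a basis of $M^\top\Z^t$. Take $\sigma=s_{t-\kappa}$, and let $S^*$ be spanned by $b_1,\dots,b_{t-\kappa}$.
\end{proof}

A \emph{frame} in a graph is a linearly independent sequence $\varphi_0=\one,\varphi_1,\dots,\varphi_t$ of functions $V\to\{0,1,2\}$. When we discuss frames, spans are real and distances are Hamming distances.

\begin{proposition}\label{prop:frame}
Let $\varphi_0,\dots,\varphi_t$ be a frame, let $1\le\nu\le n$, and let $\Delta\ge(100t+100)^{t+1}$. There are disjoint sets $Q_0,\dots,Q_t$ of nonincreasing size, on each of which every $\varphi_j$ is constant, and integers $\lambda_0,\dots,\lambda_t$ with $|\lambda_i|\le\Delta|Q_i|$, such that the following hold.
\begin{enumerate}[(i)]
\item The matrix $M$, where $M_{ij}$ is the value of $\varphi_j$ on $Q_i$, is nonsingular. Its minors are at most $(2t+2)^{t+1}$ in absolute value.
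\item If $a_w$ is within distance $3\nu$ of the span of the frame, then there is $\pi(w)\in\{0,1\}^{t+1}$ such that $|d(w)-\ip{\pi(w)}{\lambda}|\le\Delta\nu/2$ and, for each $i$, $a_w$ equals $\pi_i(w)$ at all but at most $3\nu$ vertices of $Q_i$.
\item If each $\varphi_j$ has distance at least $\nu$ from the span of its predecessors, then $|Q_t|\ge\nu/\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call the level sets of $\varphi=(\varphi_0,\dots,\varphi_t)$ cells. There are at most $3^{t+1}$ of them. Let $Q_i$ be a largest cell such that $\varphi(Q_i)$ is independent of $\varphi(Q_0),\dots,\varphi(Q_{i-1})$. This gives (i). For each cell $Q$ we have $\varphi(Q)=\sum_i\alpha_{Q,i}\varphi(Q_i)$, where $\alpha_{Q,i}=0$ unless $|Q_i|\ge|Q|$, and $|\alpha_{Q,i}|\le(2t+2)^{t+1}$ by Cramer's rule. Let $\lambda_i$ be the nearest integer to $\sum_{|Q|>3\nu}|Q|\alpha_{Q,i}$.

Suppose that $u$ lies in the span and is within distance $3\nu$ of $a_w$. Then $u(Q)\in\{0,1\}$ whenever $|Q|>3\nu$. Put $\pi_i(w)=u(Q_i)$ if $|Q_i|>3\nu$, and $\pi_i(w)=0$ otherwise. The sum $\sum_{|Q|>3\nu}|Q|u(Q)$ is within $3\nu(3^{t+1}+1)$ of $d(w)$ and within $t+1$ of $\ip{\pi(w)}{\lambda}$. This proves (ii).

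For (iii), take a nonzero function in the span that vanishes on $Q_0,\dots,Q_{t-1}$. Its support has size at least $\nu$, so it contains a cell of size at least $\nu/3^{t+1}$. This cell was a candidate for $Q_t$.
\end{proof}

\subsection{Random linear forms}
Part (ii) of the next proposition is the modular form of an observation of Odlyzko~\cite{O}.

\begin{proposition}\label{prop:forms}
Let $z$ be uniformly distributed on $\{0,1\}^J$, where $|J|\le t$. Let $S\subset\R^J$ be a rational subspace of dimension $i$, and put $\gamma(S)=\gcd\{\ip{\ell}{z}:\ell\in S\cap\Z^J\}$.
\begin{enumerate}[(i)]
\item With probability at least $1-2^{-i}$, some $\ell\in S$ has $\|\ell\|_\infty\le1$ and $|\ip{\ell}{z}|\ge1/2$.
\item Any given prime divides $\gamma(S)$ with probability at most $2^{-i}$.
\item If $S$ is spanned by integer vectors with entries in $[-N,N]$, where $N\ge t$, then the expectation of $\log\max\{\gamma(S),1\}$ is at most $8t^22^{-i}\log N$.
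\end{enumerate}
\end{proposition}
\begin{proof}
(i) Choose $i$ coordinates $I$ on which a basis of $S$ has the largest minor in absolute value. Then $S$ has a basis $(b_j)_{j\in I}$ with entries in $[-1,1]$ that restricts to the standard basis on $I$. Given $z$ outside $I$, the inequality $|\ip{b_j}{z}|<1/2$ holds for at most one value of $z_j$.

(ii) The lattice $S\cap\Z^J$ is primitive, so its reduction modulo a prime has dimension $i$. The resulting $i$ independent equations determine $i$ coordinates of $z$ from the others.

(iii) Take a basis from among the given vectors, and a nonzero minor $D$ of it, on coordinates $I$. By Cramer's rule, there are integer vectors $b_j\in S$, $j\in I$, with entries at most $N^{2t}$ in absolute value, which restrict to $D$ times the standard basis on $I$. For a positive integer $g$, $\log g$ is the sum of $\log p$ over the prime powers $p^e$ dividing $g$. By (ii), the prime powers dividing $D$ contribute at most $2^{-i}\log|D|$ to the expectation.

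Now condition on $z$ outside $I$. Each $\ip{b_j}{z}$ has two possible values, which differ by $D$. So a prime power not dividing $D$ divides $\gamma(S)$ with probability at most $2^{-i}$. If it does so and $\gamma(S)\ne0$, then it divides the product of the nonzero numbers among these $2i$ values. This product is at most $N^{6t^2}$ in absolute value, and the bound follows.
\end{proof}

\section{Overview of our strategy}\label{sec:over}
Suppose first that the map $(\one,d)$ has small width. Then almost all of $V$ is covered by small signed sets that balance it. Deleting the uncovered vertices changes the degrees, and deleting more vertices to repair the damage changes them again. Lemma~\ref{lem:exact} breaks this cycle at a polylogarithmic cost.

If all neighbourhoods are close to a space of dimension about $r$, then the width is small by Proposition~\ref{prop:frame}. Otherwise, deletions can shift the degrees of large sets of vertices in many independent directions. After a random deletion, each new direction reduces the logarithm of a certain greatest common divisor by a constant factor. This is the source of the term $\log\log n$. It allows us to absorb any error of moderate size that satisfies a fixed congruence (Lemma~\ref{lem:arith}).

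A few vertices may contribute errors that are too large to be absorbed. The centres of disjoint stars of rapidly growing orders are an example. There, the remedy is to put the leaves of each star opposite its centre. Lemma~\ref{lem:self} is a version of this remedy that works under linear constraints.

All our final corrections use the following lemma. It says that most vertices may be treated as if they had many copies.

\begin{lemma}\label{lem:switch}
Let $c$ be a map on $V$ of width less than $T$, and let $x$ be a signed set. Suppose that we are given disjoint subsets of $[x]$, called packets, each of size at most $s$, such that $x|_F$ balances $c$ for each packet $F$. Then there is a depth function $\dep\colon V\to\{0,1,\dots,\infty\}$, constant on each packet and zero outside the packets, with the following properties.
\begin{enumerate}[(i)]
\item For each positive integer $j$, at most $jsT$ elements of packets have depth less than $j$.
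\item If $N\ge1$ and $y\in\Z^V$ satisfies $\sum_{v:y_v\ne0}|y_v|/\min\{\dep(v),N\}\le1$, then $c(y)=c(x|_F)$ for some set $F$ contained in the packets of depth less than $N$.
\end{enumerate}
\end{lemma}
Note that reversing the signs of $x$ on this set $F$ decreases $c(x)$ by $2c(y)$.
\begin{proof}
In round $j=1,2,\dots$, choose a dissociated set $I_j$ that is maximal subject to its elements lying in distinct unused packets. Declare these packets used, and give them depth $j-1$. Packets that are never used have infinite depth. This gives (i).

If $\dep(v)\ge j$, then $c(v)$ is a signed sum of the $c(u)$, $u\in I_j$. If $u$ lies in the packet $F$, then the restrictions of $x$ to $\{u\}$ and $F\setminus\{u\}$ give the two values $\pm c(u)$. So either of $\pm c(v)$ can be obtained from the packets of depth $j-1$. Now write $c(y)$ as a sum of $\|y\|_1$ terms $\pm c(v)$, in nondecreasing order of $\min\{\dep(v),N\}$. By hypothesis, this minimum is at least $j$ for the $j$th term. We obtain that term from the packets of depth $j-1$.
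\end{proof}

\section{Proof of the main result}\label{sec:proof}
We prove the three lemmas just described, and then combine them.

\subsection{Exact cancellation}
For a matrix $H$ indexed by $I\times I$ and a set $D\subset I$, let $H_D$ be the map $i\mapsto\sum_{j\in D}H(i,j)$. The bound in the next lemma does not depend on $|I|$.

\begin{lemma}\label{lem:exact}
Let $N$ be sufficiently large, let $I$ be a finite set, and let $h(i)$ and $H(i,j)$ be integers in $[-N,N]$ for $i,j\in I$. Then there are a set $D\subset I$ with $|D|\le(\log N)^{40}$ and a signed set with support $I\setminus D$ that balances $h-H_D$.
\end{lemma}

Put $T=\lceil3\log N\rceil$, so that no $T$ integers in $[-N^2,N^2]$ are dissociated. For $S\subset\Z$, let $S^{(j)}$ be the set of sums of at most $j$ elements of $S\cup-S$, with repetitions allowed. We first prove an approximate version.

\begin{lemma}\label{lem:fix}
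Let $S$ be a set of integers in $[-N^2,N^2]$. Suppose that $h$ takes integer values in $[-N^2,N^2]$ and that $H(i,j)\in S$ for $i\ne j$. Then there are a set $D$ with $|D|\le3T^2$ and a signed set $x$ with support $I\setminus D$ such that $(h-H_D)(x)=2\tau$ for some $\tau\in S^{(2T^6)}$. Moreover, all but $T^3$ elements of $[x]$ lie in disjoint packets of size at most $T^3$, on each of which $x$ balances $h-H_D$.
\end{lemma}
\begin{proof}
Cover $I$, apart from a set $D_0$ of fewer than $T$ elements, by disjoint signed sets $y_1,\dots,y_q$ of size at most $T$ that balance $h$. Let $s=(s_1,\dots,s_t)$ be a maximal dissociated subset of $S$, so $t<T$. For $i\ne j$, choose $\hat H(i,j)\in\{0,\pm1\}^t$ with $H(i,j)=\ip{\hat H(i,j)}{s}$.

We fix parities by an argument of Chevalley--Warning type. For $z\in\{0,1\}^q$, let $D$ be the union of $D_0$ and the sets $[y_a]$ with $z_a=1$. Modulo $2$, the coordinates of $\sum_{a:z_a=0}\hat H_D(y_a)$ are polynomials $p_1,\dots,p_t$ in $z$ of degree at most two. They all vanish at $z=\one$, so $\prod_l(1+p_l)$ is a nonzero function of degree at most $2t$. It is nonzero at the indicator of a minimal monomial of its multilinear form. This gives a common zero $z$ of the $p_l$ with at most $2t$ ones, and then $|D|\le3T^2$.

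The vectors $\hat H_D(y_a)$ with $z_a=0$ have entries at most $3T^3$ in absolute value. By Proposition~\ref{prop:width}, we can give them signs so that all but $T^2$ of them fall into families of at most $T^2$ vectors with sum zero. This defines $x$ and the packets. The entries of $\hat H_D(x)$ are even and at most $3T^5$ in absolute value, and $(h-H_D)(x)=-\ip{\hat H_D(x)}{s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Put $p=T^{15}$ and $\beta=4pT^3$. A \emph{list} is a family of disjoint subsets of $I$, each of size at most $\beta$. A \emph{block} for a list $\Y$ is a nonzero signed set of size at most $\beta$ which, for every $Y\in\Y$, is disjoint from $Y$ and balances $H_Y$. Let $S(\Y)$ be the set of numbers $H_{[y']}(y)$, where $y$ and $y'$ are disjoint blocks for $\Y$. It can only shrink as $\Y$ grows. All values of blocks that occur below are at most $NT^{O(1)}\le N^2$ in absolute value.

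\textsc{A stable list.} There is a list $\Y_0$ with at most $2pT^2$ members such that
\begin{equation}\label{eq:stable}
S:=S(\Y_0)\subset S(\Y)^{(T)}
\end{equation}
for every list $\Y$ obtained from $\Y_0$ by adding at most $2pT$ members. Otherwise, starting from the empty list, we would find lists $\Y^0\subset\dots\subset\Y^T$ and an element of $S(\Y^{i-1})\setminus S(\Y^i)^{(T)}$ for each $i$. None of these $T$ numbers is a signed sum of the later ones, so they would be dissociated.

\textsc{Inner and outer blocks.} Starting from $\Y_0$, we choose pairs $(y_1,y_1'),(y_2,y_2'),\dots$ in $p$ consecutive batches. Each pair consists of disjoint blocks for the current list, and their supports are then added to the list. We require that $s_i=H_{[y_i']}(y_i)$ is not a signed sum of the earlier numbers $s_j$ in its batch, and we end the batch when no such pair exists. So each batch has fewer than $T$ pairs. By~\eqref{eq:stable}, every batch satisfies
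\begin{equation}\label{eq:batch}
S\subset\{s_i:i\text{ is in the batch}\}^{(T^2)}.
\end{equation}
Call the blocks chosen so far \emph{inner}. The final list has at most $4pT^2$ members. By Proposition~\ref{prop:width}, all but $\beta$ of the elements outside it can be covered by disjoint blocks for it, which we call \emph{outer}.

Delete the set $D_0$ of elements that lie in no inner or outer block. From now on we treat each block as a single index, with
\[h'(y)=(h-H_{D_0})(y)\quad\text{and}\quad H'(y,y')=H_{[y']}(y).\]
The off-diagonal entries of $H'$ lie in $S$. We have $H'(y,y')=0$ if $y$ is outer and $y'$ is inner, and $H'(y_i,y_j')=0$ if $j<i$.

Apply Lemma~\ref{lem:fix} to the outer blocks. It deletes a set $D_1$ of at most $3T^2$ of them, and signs the others with total $2\tau_1$, where $\tau_1\in S^{(2T^6)}$. Deleting inner blocks does not change this total.

\textsc{A random deletion.} Put each $y_i'$ in a set $Z$ independently with probability $1/2$. Fix a set $F$ of at most $3T^2$ inner blocks, and let
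\[v_i=(h'-H'_{D_1}-H'_F-H'_Z)(y_i).\]
The number $v_i$ depends only on the choices for $y_j'$ with $j\ge i$, and the choice for $y_i'$ changes it by $s_i$. Call a set $R$ of indices \emph{generating} if $S\subset\{v_i:i\in R\}^{(2T^3)}$.

We expose the batches from last to first. We maintain a set $R$, initially empty, for which $(v_i)_{i\in R}$ is dissociated. If $R$ is generating when we reach a batch, we store it and reset $R$ to be empty. Otherwise, by~\eqref{eq:batch}, the batch has an index $i$ with $s_i\notin\{v_j:j\in R\}^{(2T)}$. Given the choices after $i$, at most one of the two possible values of $v_i$ is a signed sum of $(v_j)_{j\in R}$. So with conditional probability at least $1/2$ we can add $i$ to $R$, and we do so when we can.

By Hoeffding's inequality, with probability at least $1-e^{-p/8}$, at least $p/4$ batches store or enlarge $R$. Since $|R|<T$ at all times, we then have at least $T^{14}/5$ pairwise disjoint generating sets. There are at most $(2pT+1)^{3T^2}$ choices of $F$, so we may fix $Z$ such that this holds for every $F$.

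\textsc{The final correction.} Delete $Z$, and apply Lemma~\ref{lem:fix} to the remaining inner blocks and the map $h'-H'_{D_1}-H'_Z$. It deletes a set $F$ of at most $3T^2$ blocks, and signs the others with total $2\tau_2$, where $\tau_2\in S^{(2T^6)}$. Apply Lemma~\ref{lem:switch} to the resulting packets. At most $9T^{13}$ of the blocks $y_i$ lie in $F$ or have depth less than $8T^9$, so some generating set $R$ avoids them all. Now $\tau_1+\tau_2$ is a sum of at most $8T^9$ terms $\pm v_i$ with $i\in R$. By Lemma~\ref{lem:switch}(ii), we can reverse some blocks to make the overall total zero. We have deleted $O(\beta pT^2)=O(T^{35})$ elements of $I$.
\end{proof}

In the following corollary, congruence modulo $0$ means equality.

\begin{corollary}\label{cor:exact}
Let $\sigma\ge0$ be an integer, let $X$ be a set of vertices of a graph, and let $y_1,y_2,\dots$ be disjoint signed subsets of $X$ of size at most $K^2$. Suppose that either
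\begin{enumerate}[(i)]
\item $1\le\sigma\le K^{O(1)}$, or
\item $|V\setminus X|\le K^2$ and $d(y_i)\equiv0\pmod{2\sigma}$ for all $i$.
\end{enumerate}
Then there is a signed sum $y$ of the $y_i$, omitting only $O(L^{40})$ of them, such that $a_{X'}(y)\equiv0\pmod{2\sigma}$. Here $X'$ is obtained from $X$ by deleting the omitted sets.
\end{corollary}
\begin{proof}
In both cases $a_X(y_i)=d(y_i)-a_{V\setminus X}(y_i)$ is congruent to an integer $h(i)$ of absolute value at most $K^{O(1)}$. Apply Lemma~\ref{lem:exact} with $H(i,j)=a_{[y_j]}(y_i)$.
\end{proof}

\subsection{Absorbing an error}
In our applications of the next lemma, the rows of $M$ are vertices of large depth, and $Mz$ is the change in their degrees caused by a random choice of vertices to keep.

\begin{lemma}\label{lem:arith}
Let $M$ be a nonsingular integer matrix of order $t\le K^2$ whose minors are at most $\Delta$ in absolute value, where $\Delta\ge\log n$. Let $\sigma=\sigma(M,\kappa)$, let $s\ge L^2$ and $\rho\ge\kappa+s+3K$, and let
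\[n\ge N=N_1=\dots=N_s\ge N_{s+1}\ge\dots\ge N_\rho\ge\Delta^{100},\qquad N_i\ge N^{2^{-i/s}}.\]
Let $y_1,\dots,y_\rho\in\Z^t$ be linearly independent, with $\|y_i\|_1\le N_i^{1/10}$ and with each $M^\top y_i$ supported on a set $J$. Let $\|\cdot\|$ be a norm such that, for each $i$, $\|y\|\le\|y\|_1/N_i$ on the span of $y_1,\dots,y_i$.

Then the following holds for all but a fraction $2^{-s/4}$ of $z\in\{0,1\}^J$. Every multiple $\tau$ of $\sigma$ with $|\tau|\le N/\Delta^3$ equals $\ip{y}{Mz}$ for some integer vector $y$ in the span of $y_1,\dots,y_\rho$ with $\|y\|\le1/2$.
\end{lemma}
\begin{proof}
Write $\val(y)=\ip{y}{Mz}$, so that $|\val(y)|\le t\Delta\|y\|_1$. Let $\Lambda_i$ be the lattice of integer vectors in the span of $y_1,\dots,y_i$, and let $S_i$ be the image of this span under $M^\top$. Take $S^*$ from Proposition~\ref{prop:smith}. By Proposition~\ref{prop:forms} and Markov's inequality, the following all hold except with probability $O(t^22^{-s/2})\le2^{-s/4}$.
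\begin{enumerate}[(a)]
\item Some $\ell\in S_s$ has $\|\ell\|_\infty\le1$ and $|\ip{\ell}{z}|\ge1/2$.
\item $1\le\gamma(S_i)\le N^{2^{-i/2}}$ for all $s\le i\le\rho$.
\item $\gamma(S^*\cap S_\rho)$ is coprime to $\det M$.
\end{enumerate}
For (c), we used that $\det M$ has at most $2^K$ prime factors and that $\dim(S^*\cap S_\rho)\ge s+3K$. Fix such a $z$.

Let $g_i$ be the greatest common divisor of $\val(\Lambda_i)$. It divides $\gamma(S_i)\det M$, so (b) gives $g_i\le N_{i+1}^{1/2}$ for $s\le i<\rho$. Since $\rho>3K$, (b) also gives $\gamma(S_\rho)=1$, so $g_\rho$ divides $\det M$. By Proposition~\ref{prop:smith}, $g_\rho$ divides $\sigma\gamma(S^*\cap S_\rho)$ as well. It follows from (c) that $g_\rho$ divides $\sigma$.

With $\ell$ as in (a), the vector $(M^\top)^{-1}\ell$ has $\ell_1$-norm at most $t^2\Delta$. Multiply it by $N^{1/8}$ and round its coefficients in the basis $y_1,\dots,y_s$, obtaining $y_0\in\Lambda_s$. The rounding changes the value by at most $t^2\Delta N^{1/10}\le N^{1/8}/4$. Hence
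\[N^{1/8}/4\le|\val(y_0)|\le N^{1/4}\quad\text{and}\quad\|y_0\|\le\Delta^2|\val(y_0)|/N.\]

Choose $y_i'\in\sum_{j\le i}[0,1]y_j$ so that $y_1',\dots,y_i'$ is a basis of $\Lambda_i$ for each $i$. Then $\|y_i'\|\le tN_i^{-9/10}$ and $|\val(y_i')|\le N^{1/8}$. Let $g_i'=\gcd(\val(y_0),\val(y_1'),\dots,\val(y_i'))$. We have $g_i'\le N^{1/4}$ for all $i\ge0$, and $g_i'=g_i$ for $i\ge s$. So $g_{i-1}'\le N_i^{1/2}$ for all $i$.

Given $\tau$, choose $c_\rho,\dots,c_1$ in turn, with $0\le c_i<g_{i-1}'$, so that $g_{i-1}'$ divides $\tau-\sum_{j\ge i}c_j\val(y_j')$. Then $\tau=\val(y)$ for a vector $y=c_0y_0+\sum_ic_iy_i'$, where $c_0$ is an integer and $|c_0\val(y_0)|\le|\tau|+tN^{3/8}\le2N/\Delta^3$. Finally,
\[\|y\|\le 2/\Delta+\sum_itN_i^{-2/5}\le1/2.\qedhere\]
\end{proof}

\subsection{Vertices that compensate for their own degrees}
Let $R$ be a finite set and $U$ a subspace of $\R^R$. Write $\delta(g)$ for the $\ell_1$-distance from $g$ to $U$. By linear programming duality,
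\begin{equation}\label{eq:dual}
\delta(g)=\max\{\ip{\xi}{g}:\xi\in[-1,1]^R,\ \xi\perp U\}.
\end{equation}
We use two tools familiar from matrix approximation. The first is an $\ell_1$ analogue of volume sampling~\cite{DRVW}. The second is Auerbach's lemma, used as in~\cite{DDHKM}: the space $U$ has a basis of $\ell_1$-unit vectors in which every $u\in U$ has coefficients of absolute value at most $\|u\|_1$.

\begin{lemma}\label{lem:self}
Suppose that $t=\dim U\le kL^3$ and $r/2\le|Y|\le r$. For $w\in Y$, let $a_w\in\{0,1\}^R$ satisfy $\delta(a_w)\ge\eta>0$. Then there are $q\ge kL^{55}$ disjoint signed subsets of $Y$ of size one or two, called units, and a map $\psi$ on $Y$ with at most $q/L^{50}$ integer coordinates in $[-r^4,r^4]$, with the following property. Every nonzero signed sum $y$ of units that balances $\psi$ satisfies
\begin{equation}\label{eq:self}
\delta\Big(\sum_{w\in[y]}a_w\Big)\ge\Big|\sum_wy_w\ip{a_w}{\one}\Big|+\frac{\eta}{r^3}.
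\end{equation}
\end{lemma}
\begin{proof}
Let the columns of a matrix $A$ form a basis of $U$. Choose a $t$-set $I\subset R$ with probability proportional to $|\det A_I|$. Let $e_w=a_w-u_w$, where $u_w\in U$ agrees with $a_w$ on $I$. Take $e\in a_w+U$ with $\|e\|_1=\delta(a_w)$. For $v\notin I$ we have $|e_w(v)\det A_I|=|\det(A,e)_{I\cup\{v\}}|$. Summing over $I$ and $v$, and expanding along the last column, we get
\[\mathbb E\|e_w\|_1\le\frac{(t+1)\sum_{|I'|=t+1}|\det(A,e)_{I'}|}{\sum_{|I'|=t}|\det A_{I'}|}\le(t+1)\delta(a_w).\]
Put $\eta_w=\|e_w\|_1$. By Markov's inequality, we can fix $I$ so that at least $r/4$ elements $w$ satisfy $\eta\le\eta_w\le r\delta(a_w)$. We consider only these from now on.

The first $t$ coordinates of $\psi(w)$ are the values of $a_w$ on $I$. If $y$ balances them, then $\sum y_wa_w=\sum y_we_w$. So in~\eqref{eq:self} we may replace $\ip{a_w}{\one}$ by $\epsilon_w=\ip{e_w}{\one}$. Call $\lfloor\log\eta_w\rfloor$ the \emph{scale} of $w$.

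\textbf{Case 1: there are at most $r/L^{60}$ scales.} Let $\xi_w$ attain the maximum in~\eqref{eq:dual} for $a_w$, and let $\xi=r^{-1}\sum_w\pm\xi_w$ with random signs. For each $w$, we have $|\ip{\xi}{a_w}|\ge\delta(a_w)/r$ with probability at least $1/2$. So for some choice of signs, at least $r/16$ elements $w$ satisfy $\ip{\xi}{a_w}\ge\eta_w/r^2$. These elements are our units.

For each scale $j$, give $\psi$ a coordinate that equals $\lfloor r^3\epsilon_w/2^j\rfloor$ if $w$ has scale $j$, and zero otherwise. If $y$ balances $\psi$, then $|\sum y_w\epsilon_w|\le r^{-3}\sum_{w\in[y]}\eta_w$. By~\eqref{eq:dual}, the left side of~\eqref{eq:self} is at least $r^{-2}\sum_{w\in[y]}\eta_w$, which suffices.

\textbf{Case 2: there are more than $r/L^{60}$ scales.} Here $\psi$ needs no further coordinates. We can find a sequence $w_1,w_1',w_2,w_2',\dots$ of at least $2r/L^{62}$ pairs such that $\eta_w$ falls by a factor of at least $r^5$ at each step, and all the ratios $\epsilon_w/\eta_w$ lie in the same one of $[-1,-1/2]$, $[-1/2,1/2]$ and $[1/2,1]$. For a pair $(w,w')$, put $e=e_w+e_{w'}$. Then
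\begin{equation}\label{eq:pair}
\|e\|_1\ge|\epsilon_w-\epsilon_{w'}|+\eta_{w'}.
\end{equation}
For the two outer intervals this follows from $\|e\|_1\ge|\epsilon_w+\epsilon_{w'}|$. For the middle one it follows from $\|e\|_1\ge\eta_w-\eta_{w'}$. We next show that $\delta(e)$ is very close to $\|e\|_1$ for most pairs.

Discard the $i$th pair if $\psi(w_i)$ is not a signed sum of the $\psi(w_j)$ with $j>i$, or if the same happens for the elements $w_i'$. Each condition picks out a dissociated family in $\{0,1\}^t$, so we lose $O(kL^4)$ pairs. For a remaining pair, subtracting the corresponding later vectors from $e$ gives an integer vector $g$ with $\|g\|_\infty\le r$ and $\|e-g\|_1\le2\eta_{w'}/r^5$.

Let $u_1,\dots,u_t$ be an Auerbach basis of $U$, and give $v\in R$ the weight $\omega(v)=\sum_j|u_j(v)|$. The total weight is $t$, and $|u(v)|\le\omega(v)\|u\|_1$ for all $u\in U$. The intervals $[1/(8\eta_w),r^3/\eta_{w'}]$ of different pairs are disjoint. Discard a pair if the points whose weight lies in its interval have total weight more than $1/4$. We lose at most $4t$ further pairs.

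For a remaining pair, obtain $g'$ from $g$ by making it zero at the points of weight more than $r^3/\eta_{w'}$. There are at most $t\eta_{w'}/r^3$ such points, so $\|e-g'\|_1\le2\eta_{w'}/r$. As $g'$ is an integer vector, its support has at most $2\eta_w$ points, and therefore has weight at most $1/4+1/4$. So every $u\in U$ has at least half of its norm outside this support, which gives $\|g'-u\|_1\ge\|g'\|_1$. Hence $\delta(e)\ge\|e\|_1-4\eta_{w'}/r$.

The units are the signed sets $1_w-1_{w'}$ for the remaining pairs, so $q\ge r/L^{62}=kL^{58}$. Let $(w,w')$ be the first pair used by $y$. The later pairs change each side of~\eqref{eq:self} by at most $2\eta_{w'}/r^5$, so~\eqref{eq:self} follows from~\eqref{eq:pair}.
\end{proof}

\subsection{Constructing a splitting}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We shall find a splitting of a set $X$ with $|V\setminus X|=O(rL^{42})=O(KL^{212})$. Together with~\eqref{eq:CY}, this proves the theorem.

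\textsc{The first frame.} Start with $\one$, and repeatedly add a function $a_w$ that is farthest from the current span. Suppose that after at most $r$ steps every $a_w$ is within distance $P^{1000}$ of the span. Proposition~\ref{prop:frame} gives $\pi$ and $\lambda$ with $|d-\ip{\pi}{\lambda}|\le P^{1001}$ everywhere. The map $(\one,\pi,d-\ip{\pi}{\lambda})$ has width $O(rL^2)$, and hence so does $(\one,d)$. Proposition~\ref{prop:width}(ii) and Corollary~\ref{cor:exact}, with $\sigma=0$, now give the required splitting.

We may therefore assume that we choose a set $Y$ of $r$ vertices, and that the distance $\mu$ at the last step is at least $P^{1000}$. The distances do not increase from step to step. Apply Proposition~\ref{prop:frame} with $\nu=\mu$ and $\Delta=P$. We obtain sets $Q_0',\dots,Q_r'$ of size at least $\mu/P$, a matrix $M'$, and $\pi',\lambda'$ with $|d-\ip{\pi'}{\lambda'}|\le P\mu$ everywhere.

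\textsc{The second frame.} We maintain a number $m$, a set $E\subset V$, a vector $\lambda\in\Z^{k+1}$ and a map $\pi\colon V\setminus E\to\{0,1\}^{k+1}$ such that
\begin{equation}\label{eq:approx}
|d(v)-\ip{\pi(v)}{\lambda}|\le Bm\quad\text{for all }v\notin E.
\end{equation}
Initially $m=n$, $E=\emptyset$ and $\lambda=0$. While $m\ge B^{1000}$, we perform the following round.

Partition $V\setminus E$ into classes according to $\lfloor B^{20}d(v)/m\rfloor$. By~\eqref{eq:approx}, there are at most $B^{22}$ classes. Add to $E$ those with fewer than $2k+3$ vertices. Choose disjoint pairs $W_1,W_2,\dots$, each inside a remaining class, so that $a_{W_j}$ is as far as possible from the span of $\one,a_{W_1},\dots,a_{W_{j-1}}$. Stop when $k$ pairs have been chosen or no available pair has distance at least $m$. Add the chosen vertices to $E$. If $k$ pairs were chosen, increase $m$ to the distance attained by the last one.

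Every $v\notin E$ has two other vertices $v',v''\notin E$ in its class, and
\[2a_v=a_{\{v,v'\}}+a_{\{v,v''\}}-a_{\{v',v''\}}.\]
So $a_v$ is within distance $3m$ of the span. Proposition~\ref{prop:frame}, with $\nu=m$ and $\Delta=B$, gives new $\pi$ and $\lambda$ that satisfy~\eqref{eq:approx} with error at most $Bm/2$. If $k$ pairs were chosen, the process ends. Otherwise we halve $m$ and continue.

There are at most $\log n$ rounds, so $|E|\le B^{24}$ at the end. There are two possible outcomes.

\emph{Type 1: the last round chose $k$ pairs.} Let $W$ be their union. The two degrees in each pair differ by at most $m/B^{20}$. Let $Q_0,\dots,Q_k$ and $M$ be the sets and the matrix of this frame, and put $m_i=|Q_i|\ge m/B$. Set $\Delta=B$ and $\sigma=\sigma(M,k/1000)\le K^{O(1)}$. Remove the vertices of $W$ from $Y$.

\emph{Type 2: $m$ fell below $B^{1000}$.} Set $m=B^{1000}$, $W=\emptyset$, $\Delta=P$ and $\sigma=\sigma(M',k)\le2^{L^{O(1)}}$.

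For both types,~\eqref{eq:approx} holds, $m\ge B^{1000}$ and $\sigma\le\log n$.

\textsc{Signing most of the vertices.} On $V\setminus(W\cup Y)$, consider the map with coordinates
\[\one,\quad (a_w)_{w\in W\cup Y},\quad\pi',\quad\big\lfloor P^{20}(d-\ip{\pi'}{\lambda'})/\mu\big\rfloor,\quad d\bmod2\sigma.\]
It has width $O(rL^2)$. Proposition~\ref{prop:width}(ii) and Corollary~\ref{cor:exact} give a signed set $x^0$ whose support $X_0$ satisfies $|V\setminus X_0|=O(rL^{42})$ and $a_{X_0}(x^0)\equiv0\pmod{2\sigma}$. It is a sum of disjoint pieces of size at most $K^2$ that balance this map. In particular, each piece $y$ has $|a_{X_0}(y)|\le K^2\mu/P^{20}+K^4$.

Any $2\sigma$ integers have a nonempty subfamily whose sum is divisible by $2\sigma$. So we can partition the pieces into bundles of at most $2\sigma$ pieces, each with $a_{X_0}$-value divisible by $2\sigma$. Apply Proposition~\ref{prop:width} to the values of the bundles. After reversing some bundles, all but $(\log n)^3$ vertices of $X_0$ lie in packets of size at most $(\log n)^3$, on each of which $x^0$ balances
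\[c=\big(\one,\ a_{X_0},\ (a_w)_{w\in W\cup Y}\big).\]
Call $X$ \emph{admissible} if $X_0\subset X\subset X_0\cup W\cup Y$. Then $a_X$ is a sum of coordinates of $c$, and $a_X(x^0)=a_{X_0}(x^0)$. Thus
\begin{equation}\label{eq:x0}
\one(x^0)=0,\qquad a_X(x^0)\equiv0\pmod{2\sigma},\qquad|a_X(x^0)|\le\mu/P^{19}.
\end{equation}
The map $c$ has width less than $2\log n$. Define depths by Lemma~\ref{lem:switch}. For every $j\ge1$, at most $j(\log n)^5$ vertices of $G$ have depth less than $j$.

\textsc{Absorbing sets.} Given $N$, put $\|y\|=\sum_{v:y_v\ne0}|y_v|/\min\{\dep(v),N\}$. Call an admissible set $X$ \emph{absorbing} if every multiple $\tau$ of $\sigma$ with $|\tau|\le N/\Delta^3$ equals $a_X(y)$ for some $y\in\Z^V$ with $\one(y)=0$ and $\|y\|\le1/2$. The next two lemmas specify $N$ and provide absorbing sets.

\begin{lemma}\label{lem:type1}
For type 1, there is $N\ge m/B^2$ with the following property. For each $Y'\subset Y$, there is a signed subset $x^W$ of $W$ such that $X=X_0\cup Y'\cup[x^W]$ is absorbing and
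\[\one(x^W)=0,\qquad a_X(x^W)\equiv0\pmod{2\sigma},\qquad|a_X(x^W)|\le m/B^{19}.\]
\end{lemma}
\begin{proof}
At least half of the vertices of $Q_i$ lie outside $E$ and have depth at least $m_i/B$. Choose $v_i$ uniformly among these, independently for each $i$. Define a symmetric matrix $\Pi$ by $\Pi_{li}=a_{v_l}(v_i)$ for $l\ne i$, and $\Pi_{ii}=\pi_i(v_i)$. By Proposition~\ref{prop:frame}(ii), we have $\Pi_{li}\ne\pi_i(v_l)$ with probability at most $6m/m_i$. Since $|\lambda_i|\le Bm_i$, we can fix the $v_i$ so that
\begin{equation}\label{eq:sym}
|d(v_l)-(\Pi\lambda)_l|\le B^2m\quad\text{for all }l.
\end{equation}
We identify $\R^{k+1}$ with the vectors supported on $v_0,\dots,v_k$.

Let $\Pi_i$ be the submatrix of $\Pi$ on the indices less than $i$. Call $i$ \emph{good} if $(\Pi_{li})_{l<i}$ lies in the column space of $\Pi_i$. If $i$ is not good, then by symmetry the rank of $\Pi_{i+1}$ exceeds that of $\Pi_i$ by two. So at least $k/2$ indices are good. For good $i$, Cramer's rule gives an integer vector $p_i$ whose last nonzero coordinate is $i$, with $\|p_i\|_1\le B$ and $(\Pi p_i)_l=0$ for $l<i$. Put $X'=X_0\cup Y'$. From~\eqref{eq:sym} and $\ip{p_i}{\Pi\lambda}=\ip{\Pi p_i}{\lambda}$, we get $|a_{X'}(p_i)|\le B^5m_i$.

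Divide the good indices into consecutive runs of length $100$, ignoring any remainder. Keep a run with first index $i$ and last index $i'$ if $m_{i'}\ge m_i^{1/2}$. This rejects at most $K$ runs. Give a kept run the level $N'=m_{i'}/B\ge m/B^2\ge B^{998}$. There are more than $(N')^3$ combinations of its vectors with integer coefficients in $[0,(N')^{1/30}]$. Since $m_i\le(BN')^2$, the pair $(\one,a_{X'})$ takes fewer than $(N')^3$ values on them. So some nonzero integer combination $y$ balances $\one$ and $a_{X'}$ and has $\|y\|_1\le(N')^{1/20}$. Its support consists of vertices of depth at least $N'$. The vectors from different runs are linearly independent.

Let $N_1'\ge N_2'\ge\cdots$ be the levels, and let $s=L^{45}$. Choose $j$ to minimise $\log\log N_j'+j/s$, so that $j\le sK+1$. Discard the runs before the $j$th, and renumber. There remain $\rho\ge k/300$ runs, and $N_i'\ge(N_1')^{2^{-(i-1)/s}}$. Put $N=N_s'\ge(N_1')^{1/2}$ and $N_i=\min\{N_i',N\}$. These numbers do not depend on $Y'$. Lemma~\ref{lem:arith} applies to $M$, with $J$ the set of columns of $W_1,\dots,W_k$. It shows that $X'\cup W'$ is absorbing for all but a fraction $2^{-s/4}$ of the $2^k$ unions $W'$ of these pairs.

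Give the two vertices of each pair opposite signs. Call $W'$ \emph{valid} if it is the support of a signed sum $x^W$ of pairs with $a_{X'\cup W'}(x^W)\equiv0\pmod{2\sigma}$. By Corollary~\ref{cor:exact}(i), every union can be made valid by removing $O(L^{40})$ pairs. So a fraction at least $2^{-O(L^{41})}>2^{-s/4}$ of the unions are valid, and one of these gives an absorbing set $X$. Finally, $|a_X(x^W)|\le k(m/B^{20}+K^2)\le m/B^{19}$.
\end{proof}

\begin{lemma}\label{lem:type2}
For type 2, let $N=P^{100}$. Given $q\ge10k$ disjoint nonempty subsets of $Y$, the set $X_0\cup Y'$ is absorbing for all but a fraction $2^{-q/8}$ of their unions $Y'$.
\end{lemma}
\begin{proof}
Choose $v_i\in Q_i'\setminus E$ of depth at least $N$, and let $J$ contain one vertex from each given subset. Consider the vectors $y$ supported on $v_0,\dots,v_r$ that balance $\pi$ and $a_{X_0}-\ip{\pi}{\lambda}$, and for which $(M')^\top y$ is supported on $J$. They balance $\one$ and $a_{X_0}$, and they form a space of dimension at least $q-k-2$. The defining equations have coefficients in $\{0,1\}$, except for one whose coefficients are integers of absolute value at most $B^{1002}$. By Cramer's rule, the space has an integer basis with $\ell_1$-norms at most $P^2$. Apply Lemma~\ref{lem:arith} to $M'$, with $s=q/2$ and all $N_i=N$.
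\end{proof}

For both types, $N\ge m/B^2$ and $N/\Delta^3\ge m/B^5$. We finish by comparing $\mu$ with $N$.

\textbf{Case 1: $\mu\le P^{10}N$.} Since $\mu\ge P^{1000}$, we have type 1. Apply Lemma~\ref{lem:type1} with $Y'=\emptyset$, and put $x=x^0+x^W$. By~\eqref{eq:x0}, the number $\tau=a_X(x)/2$ is a multiple of $\sigma$, and $|\tau|\le N/P^9+m/B^{19}\le N/B^3$. As $X$ is absorbing, Lemma~\ref{lem:switch}(ii) gives a set $F$ with $\one(x|_F)=0$ and $a_X(x|_F)=\tau$. Reversing the signs on $F$ gives a splitting of $X$.

\textbf{Case 2: $\mu>P^{10}N$.} Let $R_1$ be the union of the packets that have depth at least $N$ and do not meet $E$. On $R_1$, the map
\[\big(\one,\ \pi,\ \lfloor B^{20}(d-\ip{\pi}{\lambda})/m\rfloor\big)\]
has width $O(kL^2)$. Let $u_1,\dots,u_b$ be a maximal dissociated set for it. For each $v\in R_1$, there is $\alpha(v)\in\{0,\pm1\}^b$ such that $g_v=1_v-\sum_i\alpha_i(v)1_{u_i}$ balances this map. Hence, for every admissible $X$,
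\begin{equation}\label{eq:g}
\one(g_v)=0\quad\text{and}\quad|a_X(g_v)|\le m/B^{19}.
\end{equation}
Apply Proposition~\ref{prop:width} to the values $\alpha(x^0|_F)$ of the packets $F\subset R_1$. After reversing some of these packets, we obtain a union $R$ of all but $\log n$ of them such that $x^0|_R$ balances $\alpha$. The reversals affect neither~\eqref{eq:x0} nor the packets of depth less than $N$. Note that $|V\setminus R|\le BN\le\mu/P^9$.

\textsc{Choosing the support.} Restrict functions to $R$, and let $U$ be spanned by $\alpha_1,\dots,\alpha_b$, $a_{X_0}$ and the $a_w$ with $w\in W$. Then $\dim U\le kL^3$. The set $R$ contains at least half of each $Q_i'$, and the entries of $(M')^{-1}$ are at most $P$ in absolute value. So for any real numbers $\theta_w$,
\[\Big\|\sum_{w\in Y}\theta_wa_w\Big\|_1\ge\frac{\mu}{2P^2}\max_w|\theta_w|.\]
It follows that at most $\dim U$ vertices $w\in Y$ have $\delta(a_w)<\mu/P^3$. Indeed, if there were more, a linear dependence among their nearest points in $U$ would contradict this inequality. Apply Lemma~\ref{lem:self} to the other vertices of $Y$, with $\eta=\mu/P^3$, to obtain $q$ units and a map $\psi$.

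Call a union $Y'$ of units \emph{valid} if it is the support of a signed sum $x^Y$ of units that balances $\psi$, $\one$ and all $a_w$ with $w\in W$, and satisfies $a_{X_0\cup Y'}(x^Y)\equiv0\pmod{2\sigma}$. On the set of units, the map $(\psi,\one,(a_w)_{w\in W},d\bmod2\sigma)$ has width $O(q/L^{49})$. By Proposition~\ref{prop:width}(ii) and Corollary~\ref{cor:exact}(ii), every union can be made valid by removing $O(q/L^9)$ units. So a fraction at least $2^{-O(q/L^8)}$ of the unions are valid.

For type 1, take any nonempty valid $Y'$, and obtain $x^W$ from Lemma~\ref{lem:type1}. For type 2, use Lemma~\ref{lem:type2} to take a nonempty valid $Y'$ with $X_0\cup Y'$ absorbing, and put $x^W=0$. For both types, $x=x^0+x^Y+x^W$ balances $\one$, its support $X$ is absorbing, and $\Theta=a_X(x)$ is a multiple of $2\sigma$.

For $w\in Y$, the degree $a_X(w)$ is within $|V\setminus R|$ of $\ip{a_w}{\one}$, the number of neighbours of $w$ in $R$. So by~\eqref{eq:x0} and~\eqref{eq:self},
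\[|\Theta|\le\Big|\sum_wx^Y_w\ip{a_w}{\one}\Big|+\frac{r\mu}{P^9}+\frac{\mu}{P^{19}}+\frac{m}{B^{19}}\le\delta(a_{Y'})=\delta(a_X).\]

\textsc{Changing the signs.} By~\eqref{eq:dual}, there is $\xi\in[-1,1]^R$ with $\xi\perp U$ and $\ip{\xi}{a_X}=-\Theta$. Recall that $x|_R$ balances $\alpha$ and $a_X$. So the numbers $\theta_v=(1-x_v\xi_v)/2\in[0,1]$ satisfy
\[\sum_{v\in R}\theta_vx_v\alpha(v)=0\quad\text{and}\quad\sum_{v\in R}\theta_vx_va_X(g_v)=\Theta/2.\]
We round by linear algebra, in the manner of Beck and Fiala~\cite{BF}. An extreme solution of these $b+1$ equations in $[0,1]^R$ has at most $b+1$ fractional coordinates. Let $F$ be the set on which it equals $1$. Then $|\alpha_i(x|_F)|\le b+1$ for all $i$. By~\eqref{eq:g}, the integer
\[\tau'=\Theta/2-\sum_{v\in F}x_va_X(g_v)\]
has absolute value at most $(b+1)m/B^{19}$.

Modulo $\sigma$, the number $\tau'$ lies in the subgroup generated by the $a_X(g_v)$. So $\tau'=\tau+\sum_ja_X(g_{v_j})$, where $\sigma$ divides $\tau$ and the sum has fewer than $\sigma$ terms. Then $|\tau|\le m/B^{18}\le N/\Delta^3$. As $X$ is absorbing, there is an integer vector $y'$ with $\one(y')=0$, $a_X(y')=\tau$ and $\|y'\|\le1/2$. Put
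\[y=y'+\sum_jg_{v_j}-\sum_i\alpha_i(x|_F)1_{u_i}.\]
All vertices of $R_1$ have depth at least $N$, so $\|y\|\le1/2+B/N\le1$. Moreover,
\[x|_F+y=y'+\sum_jg_{v_j}+\sum_{v\in F}x_vg_v,\]
so $\one(x|_F+y)=0$ and $a_X(x|_F+y)=\Theta/2$. By Lemma~\ref{lem:switch}(ii), there is a set $F'$ of vertices of depth less than $N$ with $c(x|_{F'})=c(y)$. It is disjoint from $F$. Reversing the signs of $x$ on $F\cup F'$ gives a splitting of $X$, and the proof is complete.
\end{proof}

\section{Conclusion}\label{sec:conc}
Theorem~\ref{thm:main} and the construction of Caro and Yuster determine $n/2-f(n)$ up to a power of $\log\log\log n$. This factor remains to be found.

\begin{problem}
What is the order of magnitude of $(n/2-f(n))/\log\log n$?
\end{problem}

Most of our exponent comes from Lemma~\ref{lem:exact}. The example $H=0$, $h(i)=2^i$ shows that about $\log N$ deletions can be necessary there, and when $H=0$, Proposition~\ref{prop:width} shows that $O(\log N)$ are enough.

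\begin{problem}
Does Lemma~\ref{lem:exact} hold with $|D|=O(\log N)$?
\end{problem}

\end{document}
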